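# A test-function proof of the sharp spectral splitting theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that a complete $n$-manifold with at least two ends and $\lambda_1(-\gamma\Delta+\mathrm{Ric})\ge 0$, for some $\gamma<\frac4{n-1}$, has nonnegative Ricci curvature and splits. We solve $\Delta f=-\varepsilon\chi|\nabla f|$ on a large domain, where $\chi=\pm1$ on the ends, and test the spectral inequality with a cutoff of $|\nabla f|^{1/2}$. The proof uses no positive supersolution, no minimizing curves or hypersurfaces, and no comparison geometry.

## 1. Introduction

Manifolds are smooth, connected and without boundary. Let $\rho(x)$ be the least eigenvalue of the Ricci tensor at $x$; it is a continuous function. The condition $\lambda_1(-\gamma\Delta+\mathrm{Ric})\ge0$ means that

$$
Q(\varphi):=\int_M \big(\gamma|\nabla\varphi|^2+\rho\,\varphi^2\big)\ \ge\ 0 \tag{1}
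$$

for all $\varphi\in C^1_c(M)$. By density, (1) then holds for all compactly supported Lipschitz functions. For $\gamma\ge 0$, the condition is often stated as the existence of $u>0$ with $\gamma\Delta u\le\rho u$. Multiplying by $\varphi^2/u$ and integrating by parts gives (1).

**Theorem.** *Let $(M^n,g)$, $n\ge2$, be a complete Riemannian manifold with at least two ends. Suppose that (1) holds for some $\gamma<\frac4{n-1}$. Then $\mathrm{Ric}\ge0$, and $M$ is isometric to $\mathbb R\times N$, where $N$ is compact and $\mathrm{Ric}_N\ge0$.*

### Previous proofs

The theorem extends the two-ended case of the Cheeger–Gromoll theorem [CG]. It is due to Antonelli, Pozzetta and Xu [APX], who also showed that the range of $\gamma$ is sharp, and independently to Catino, Mari, Mastrolia and Roncoroni [CMMR]. The following four proofs all work with a positive solution or supersolution $u$ of $-\gamma\Delta u+\rho u=0$, supplied by [FS].

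- [APX] uses $\mu$-bubbles weighted by $u^\gamma$, their regularity theory, and a perturbation of $u$ that forces them to pass near a given point.
- [CMMR] uses geodesics of the conformal metric $u^{2\gamma}g$ and criticality theory.
- Hong and Wang [HW1] use the second variation of weighted length and a deformation argument.
- Hong and Wang [HW2] adapt the Busemann function argument of Cheeger and Gromoll.

The last is the simplest previous proof I know. It constructs a minimizing line for the possibly incomplete metric $u^{2\gamma}g$. It then derives, from the weighted second variation formula, a Laplacian comparison in the viscosity sense, allowing for minimizers that escape to infinity. The strong maximum principle makes the weighted Busemann functions harmonic, and Bochner's formula with the refined Kato inequality finishes the proof. That argument applies whenever a weighted line exists. I do not treat that extension, or the endpoint $\gamma=\frac4{n-1}$ studied in [MP, SWZ].

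### What is new

The contribution is the proof. Like [HW2], it uses the Bochner and Kato inequalities, but it replaces all the preceding steps by one Dirichlet problem and one application of the divergence theorem.

If $f$ is harmonic and $\varphi=|\nabla f|^{1/2}$, those two inequalities give, away from critical points,

$$
\tfrac4{n-1}|\nabla\varphi|^2+\rho\,\varphi^2\le\Delta(\varphi^2).
$$

This already displays the sharp constant. The obstacle to using it in (1) is that a cutoff with slope $\varepsilon$ costs $\varepsilon^2\int|\nabla f|$, and we have no control on this integral. The following lemma removes the obstacle by allowing $f$ to be almost harmonic. It has no curvature hypothesis.

A *domain* will mean a connected, relatively compact open set with smooth boundary. Every compact set lies in a domain.

**Lemma.** *Let $M$ be complete with at least two ends. There are a closed ball $K$ and a constant $A$ such that, for every $\varepsilon\in(0,1)$ and every domain $\Omega\supset K$, some $f\in C^2(\overline\Omega)$ satisfies*

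$$
|\Delta f|\le\varepsilon|\nabla f|,\qquad \int_K|\nabla f|=1,\qquad \int_\Omega|\nabla f|\le\frac A\varepsilon. \tag{2}
$$

Two ideas are borrowed. Testing a spectral inequality with a power of $|\nabla f|$, for harmonic $f$, is classical. Li and Wang [LW] obtain splitting theorems this way under additional assumptions at infinity.

The equation $\Delta f+h|\nabla f|=0$ is the spacetime harmonic equation of Hirsch, Kazaras and Khuri [HKK]. With Zhang, they applied it to pointwise curvature bounds [HKKZ1] and to spectral scalar curvature in dimension three [HKKZ2]. The test function $|\nabla f|^{1/2}$ and a normalization on a fixed compact set appear in [HKKZ2]. There, an $L^1$ gradient bound is derived using a pointwise lower curvature bound, whereas (2) follows from the boundary value problem alone. To my knowledge, the Lemma and its application to the Theorem are new.

## 2. Proof of the Lemma

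Choose a compact set whose complement has at least two unbounded components. Take the function equal to $1$ on one unbounded component and to $-1$ on all other components, and cut it off near the compact set. This gives a smooth $\chi:M\to[-1,1]$ and a closed ball $K$ such that $|\chi|=1$ outside $K$ and both sets $\{\chi=\pm1\}$ are unbounded. In particular, $\chi$ is locally constant outside $K$.

Let $\Omega\supset K$ be a domain. Then $\chi$ takes both values $\pm1$ on $\partial\Omega$. Indeed, it takes each value at some point outside $\overline\Omega$, and it stays constant along a path from that point until the path first meets $\overline\Omega$.

Let $f\in C^2(\overline\Omega)$ solve

$$
\Delta f=-\varepsilon\chi|\nabla f|\ \text{ in }\Omega,\qquad f=\chi\ \text{ on }\partial\Omega,\qquad |f|\le1. \tag{3}
$$

Existence is standard (see [HKK, Section 4] or [HKKZ2, Proposition 2.1]); the short proof is recalled below.

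Every boundary point is a maximum of $f$ with $\chi=1$, or a minimum with $\chi=-1$. Hence $\chi\,\partial_\nu f\ge0$, where $\nu$ is the outer normal, and

$$
0\le\int_{\partial\Omega}\chi\,\partial_\nu f=\int_\Omega\langle\nabla\chi,\nabla f\rangle-\varepsilon\int_\Omega\chi^2|\nabla f|.
$$

Both $\nabla\chi$ and $1-\chi^2$ vanish outside $K$. Therefore

$$
\varepsilon\int_\Omega|\nabla f|\le A\int_K|\nabla f|,\qquad A:=1+\max|\nabla\chi|.
$$

The left side is positive, because $\Omega$ is connected and $f$ takes both values $\pm1$ on its boundary. Dividing $f$ by $\int_K|\nabla f|$ gives (2).

*Existence for (3).* We use Schaefer's theorem [GT, Theorem 11.3]: a continuous compact self-map $T$ of a Banach space has a fixed point if the solutions of $f=tTf$, $t\in[0,1]$, form a bounded set.

Fix $p>n$. For $v\in C^1(\overline\Omega)$, let $Tv\in W^{2,p}(\Omega)$ solve the linear problem $\Delta(Tv)=-\varepsilon\chi|\nabla v|$ with boundary values $\chi$. By the $L^p$ estimate [GT, Theorem 9.15 and Lemma 9.17] and the compact embedding $W^{2,p}\subset C^1$, the map $T$ is continuous and compact on $C^1(\overline\Omega)$.

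Suppose $f=tTf$. Then $\Delta f$ is Hölder continuous, so $f\in C^2(\overline\Omega)$ by Schauder theory. Also $\Delta f+\langle X,\nabla f\rangle=0$ for the bounded field $X=t\varepsilon\chi\nabla f/|\nabla f|$, taken to be zero at critical points. The maximum principle gives $|f|\le1$. The $L^p$ estimate and interpolation of $C^1$ between $C^0$ and $W^{2,p}$ now give

$$
\|f\|_{W^{2,p}}\le C\big(1+\|f\|_{C^1}\big)\le\tfrac12\|f\|_{W^{2,p}}+C',
$$

with $C,C'$ independent of $f$ and $t$. So $T$ has a fixed point, and it solves (3). ∎

## 3. Proof of the Theorem

Increasing $\gamma$ preserves (1), so we may assume $\gamma\ge0$.

### Step 1. The test function

For $\varepsilon\in(0,1)$, let $\psi=(1-\varepsilon\,\mathrm{dist}(\cdot,K))_+$. Then $0\le\psi\le1$, $|\nabla\psi|\le\varepsilon$, and $\psi=1$ on $K$. By completeness, $\psi$ has compact support. Choose a domain $\Omega\supset\operatorname{supp}\psi$, and take $f$ from the Lemma. Choose $\delta>0$ with $\delta\int_\Omega(1+|\rho|)\le\varepsilon$, and set

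$$
w=\sqrt{|\nabla f|^2+\delta^2},\qquad \varphi=\psi\sqrt w .
$$

Extended by zero, $\varphi$ is Lipschitz with compact support in $M$. Define $E,I\ge0$ by

$$
E^2=\varepsilon^2\int_\Omega w,\qquad I^2=\int_\Omega\psi^2\frac{|\nabla w|^2}{w}.
$$

These objects depend on $\varepsilon$, and all limits below are taken as $\varepsilon\to0$. Since $|\nabla f|\le w\le|\nabla f|+\delta$, (2) gives

$$
E^2\le A\varepsilon+\varepsilon^3\to0,\qquad \int_K\varphi^2\to1. \tag{4}
$$

The triangle and Cauchy–Schwarz inequalities give

$$
\|\nabla\varphi\|_{L^2}\le\tfrac12I+E,\qquad \varepsilon\int_\Omega\psi|\nabla w|\le EI. \tag{5}
$$

### Step 2. Bochner and Kato

Bochner's formula in divergence form is

$$
\operatorname{div}\!\big(\tfrac12\nabla|\nabla f|^2-\Delta f\,\nabla f\big)=|\nabla^2f|^2-(\Delta f)^2+\mathrm{Ric}(\nabla f,\nabla f).
$$

Its weak form involves only two derivatives of $f$, so it holds for $f\in C^2$ by approximation. Test it with $\psi^2/w$ and use $\frac12\nabla|\nabla f|^2=w\nabla w$:

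$$
\begin{aligned}
&\int_\Omega\frac{\psi^2}{w}\Big(|\nabla^2f|^2-|\nabla w|^2+\mathrm{Ric}(\nabla f,\nabla f)\Big)\\
&\quad=\int_\Omega\Big(\frac{\psi^2(\Delta f)^2}{w}+\frac{2\psi\,\Delta f}{w}\langle\nabla\psi,\nabla f\rangle-\frac{\psi^2\Delta f}{w^2}\langle\nabla w,\nabla f\rangle-2\psi\langle\nabla\psi,\nabla w\rangle\Big)\\
&\quad\le 3E^2+3EI .
\end{aligned} \tag{6}
$$

For the last line, note that $|\Delta f|\le\varepsilon w$ and $|\nabla f|\le w$. The four terms are therefore at most $\varepsilon^2w$, $2\varepsilon^2w$, $\varepsilon\psi|\nabla w|$ and $2\varepsilon\psi|\nabla w|$, and (5) applies.

Next comes the refined Kato inequality. At a given point, let $\lambda$ be an eigenvalue of $\nabla^2f$ of largest absolute value. Since $\nabla w=\nabla^2f(\nabla f)/w$, we have $|\lambda|\ge|\nabla w|$, and so $|\Delta f-\lambda|\ge(|\nabla w|-\varepsilon w)_+$. The other $n-1$ eigenvalues sum to $\Delta f-\lambda$. Using Cauchy–Schwarz, and then $(a-b)_+^2\ge a^2-2ab$ for $a,b\ge0$, we get

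$$
|\nabla^2f|^2-|\nabla w|^2\ \ge\ \frac{(\Delta f-\lambda)^2}{n-1}\ \ge\ \frac{|\nabla w|^2}{n-1}-2\varepsilon w|\nabla w| .
$$

The curvature term satisfies

$$
\frac{\psi^2}{w}\mathrm{Ric}(\nabla f,\nabla f)\ \ge\ \rho\,\psi^2\Big(w-\frac{\delta^2}{w}\Big)\ \ge\ \rho\,\varphi^2-\delta|\rho| .
$$

Inserting these two inequalities in (6) gives

$$
\frac{I^2}{n-1}+\int_M\rho\,\varphi^2\le5EI+3E^2+\varepsilon. \tag{7}
$$

### Step 3. Conclusion

By (1), (5) and (7),

$$
0\le Q(\varphi)\le-\Big(\frac1{n-1}-\frac\gamma4\Big)I^2+(5+\gamma)EI+(3+\gamma)E^2+\varepsilon .
$$

The coefficient $\frac1{n-1}-\frac\gamma4$ is positive by hypothesis, and $E\to0$. It follows that

$$
I\to0,\qquad Q(\varphi)\to0,\qquad \|\nabla\varphi\|_{L^2(M)}\to0 .
$$

Recall that $\varphi\ge0$ and $\int_K\varphi^2\to1$. The Poincaré inequality on each fixed domain containing $K$ then shows that $\varphi$ converges in $L^2_{\rm loc}(M)$ to the constant $c=\mathrm{vol}(K)^{-1/2}>0$. Thus, for every $\eta\in C_c^\infty(M)$ and $t\in\mathbb R$,

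$$
0\le\lim_{\varepsilon\to0}Q(\varphi+t\eta)=2tc\int_M\rho\,\eta+t^2Q(\eta).
$$

Taking $t$ small and of either sign gives $\int_M\rho\,\eta=0$. Hence $\rho\equiv0$, and in particular $\mathrm{Ric}\ge0$.

As in [APX], the splitting now follows from the classical theorem [CG]: a complete manifold with $\mathrm{Ric}\ge0$ and at least two ends is isometric to $\mathbb R\times N$, with $N$ compact and $\mathrm{Ric}_N\ge0$. ∎

## 4. The splitting without Cheeger–Gromoll

The proof is complete, but the same estimates make its last citation unnecessary. Since $\mathrm{Ric}\ge0$, (6) gives

$$
\int_\Omega\frac{\psi^2}{w}|\nabla^2f|^2\le I^2+3E^2+3EI\to0 .
$$

Fix a domain $D\supset K$. For small $\varepsilon$ we have $\psi\ge\frac12$ on $D$, so

$$
\int_D|\nabla f|\le4\|\varphi\|_{L^2(D)}^2=O(1),\qquad
\int_D|\nabla^2f|\le4\|\varphi\|_{L^2(D)}\Big(\int_\Omega\frac{\psi^2}{w}|\nabla^2f|^2\Big)^{1/2}\to0 .
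$$

Subtract a constant from $f$ so that $\int_Kf=0$. By the Poincaré inequality, the functions $f$ are then bounded in $W^{2,1}(D)$. By Rellich's theorem and a diagonal argument, a subsequence converges in $W^{1,1}_{\rm loc}(M)$ to a function $b$ with $\int_K|\nabla b|=1$ and $\nabla^2b=0$ in the sense of distributions.

Thus $b$ is harmonic, hence smooth, and $\nabla b$ is a nonzero parallel field. The flow of $\nabla b/|\nabla b|$ gives an isometry $\mathbb R\times N\to M$, where $N=b^{-1}(0)$. So $N$ is connected and $\mathrm{Ric}_N\ge0$. If $N$ were noncompact, the complement of $[-R,R]\times L$ would be connected for every $R>0$ and every compact $L\subset N$, and $M$ would have only one end. Hence $N$ is compact.
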